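\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Inc}{\mathit{Inc}}

\begin{document}
\title{A short proof of the vanishing viscosity limit for
Hamilton-Jacobi equations on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Camilli, Marchi and Schieborn proved that, on a network, limits of solutions
of a viscous Hamilton-Jacobi equation with Kirchhoff conditions are viscosity
solutions of the first order equation. We give a short, self-contained proof
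of their theorem. All the viscosity inequalities, inside the edges and at the
vertices, follow from one elementary estimate for an ordinary differential
equation. We also shorten the proof of the a priori bounds.
\end{abstract}

\begin{description}
\item[MSC 2020:] 35R02, 35F21, 35D40, 35B25.
\item[Keywords:] Hamilton-Jacobi equation, network, vanishing viscosity,
Kirchhoff condition.
\end{description}

\section{Introduction}

Hamilton-Jacobi equations on networks model shortest paths, constrained
control problems and traffic at road junctions. Viscosity solutions were
introduced in this setting in \cite{acct,imz,sc}, with different conditions at
the vertices, and the three notions are compared in \cite{cm}.

Camilli, Marchi and Schieborn \cite[Thm~5.1]{cms} showed that the notion of
\cite{sc} is the one selected by vanishing viscosity, when the viscous
equations are coupled by Kirchhoff conditions. Their proof uses the classical
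stability theorem inside the edges. At the vertices it needs a separate and
rather long analysis for each of the two inequalities
\cite[Lemmas~5.2 and~5.3]{cms}.

Later work allows unrelated Hamiltonians on different edges: see Lions and
Souganidis \cite{ls1,ls2}, Imbert and Nguyen \cite{in}, and also
\cite{bc,blt,mo}. The shortest route to the theorem of \cite{cms} that we know
in this literature has three stages. One first obtains a relaxed Kirchhoff
condition for the limit by the usual perturbation of test functions
\cite[Lemma~3.3]{ls1}. One then studies the one-sided slopes of a viscosity
solution at the end of an edge, see \cite[Lemma~3.2]{ls1} and \cite{im}.
Finally one converts the outcome into the inequalities of \cite{sc}, as in
\cite{cm}.

Our aim is to replace all this by a single estimate. Along an edge, the slope
$p$ of a viscous solution satisfies $\e p'=H$. If $H<0$ on an interval $[a,b]$
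of slopes, then a slope that starts below $b$ drops to $a$ within a distance
$O(\e)$ and cannot rise again. So the limit cannot be touched from below with
a slope larger than $a$. This fact and its mirror image form
Lemma~\ref{L:slope}. To prove the theorem it remains to pick a direction in
which the initial slope is controlled. Inside an edge, one of the two
directions always works. At a vertex, the control comes from the Lipschitz
bound for the subsolution inequality, and from the Kirchhoff condition for the
supersolution inequality.

Two ideas come from the proof of the supersolution property in \cite{cms}:
choosing an edge with nonpositive outgoing slope, and reading the equation as
a first order equation for the slope. (An equation of this kind also describes
viscous profiles of conservation laws at a junction \cite{acd}.) The new point
is that one barrier for this equation yields every inequality in the
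definition of solution. Test functions are neither perturbed nor smoothed, no
intermediate notion of solution appears, and nothing has to be known about the
zeros of $H$. The proof uses only calculus in one variable.

Section~\ref{S:not} fixes the setting. Section~\ref{S:est} gives the a priori
estimates and the solvability of the viscous problem. Section~\ref{S:lim}
proves the convergence theorem, without using Section~\ref{S:est}, and applies
it to the eikonal equation. The two lemmas are proved in
Appendix~\ref{S:app}. Numbered results of other papers are quoted from their
arXiv versions.

\section{Notations and preliminary definitions}\label{S:not}

The setting is that of \cite{cms}.

\subsection{The network}

Let $\G$ be a finite connected network with vertices $v_i$, $i\in I$, and open
edges $e_j$, $j\in J$. Each closed edge $\bar e_j$ joins two distinct vertices
and has a parametrization $\pi_j:[0,l_j]\to\bar e_j$, by which we identify it
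with $[0,l_j]$. We write $\Inc_i=\{j:\,v_i\in\bar e_j\}$. For $j\in\Inc_i$ we
put $a_{ij}=1$ if $\pi_j(0)=v_i$ and $a_{ij}=-1$ if $\pi_j(l_j)=v_i$.

The set $I$ is the disjoint union of $I_B\neq\emptyset$ and $I_T$. The
vertices $v_i$ with $i\in I_B$ form the boundary $\pd\G$. The others are the
\emph{transition vertices}, and each of them has at least two incident edges.

\subsection{Function spaces}

A function $u$ belongs to $C^k(\G)$ if it is continuous on $\G$ and
$u\circ\pi_j\in C^k([0,l_j])$ for all $j$. The derivatives of $u\circ\pi_j$
are denoted by $\pd_ju$ and $\pd_j^2u$, and $\|\cdot\|$ is the supremum norm
over all edges. The \emph{outgoing slope} of $u$ at $v_i$ along $e_j$ and the
Kirchhoff operator are
\[
D_ju(v_i):=a_{ij}\pd_ju(v_i),\qquad
S^i_\beta u:=\sum_{j\in\Inc_i}\beta_{ij}D_ju(v_i)\quad(i\in I_T).
\]
The weights $\beta_{ij}\ge0$ are fixed, with $\sum_{j\in\Inc_i}\beta_{ij}>0$
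for each $i\in I_T$.

\subsection{Viscosity solutions}

The Hamiltonian is a family of functions $H^j:[0,l_j]\times\R\times\R\to\R$.
The standing assumptions of \cite{cms} are the following.
\begin{itemize}
\item[(H1)] Each $H^j$ is continuous.
\item[(H2)] $H^j(x,r,p)$ is nondecreasing in $r$.
\item[(H3)] $H^j(x,r,p)\to+\infty$ as $|p|\to\infty$, uniformly for
$x\in[0,l_j]$ and bounded $r$.
\item[(H4)] For $i\in I_T$ and $r\in\R$, the function $p\mapsto H^j(v_i,r,p)$
is the same for all $j\in\Inc_i$, is even, and is nondecreasing for $p>0$.
\end{itemize}
The first order equation is
\begin{equation}\label{HJ}
H(x,u,\pd u)=0\qquad\text{on }\G.
\end{equation}
A \emph{test function} at $x\in e_j$ is a function $\phi\in C(\G)$ for which
$\pd_j\phi(x)$ exists. For $i\in I_T$ and distinct $j,k\in\Inc_i$, a
\emph{$(j,k)$-test function} at $v_i$ is a function $\phi\in C(\G)$ for which
$D_j\phi(v_i)$ and $D_k\phi(v_i)$ exist and have sum zero.

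\begin{Definition}[\cite{sc,cms}]\label{D:sol}
A function $u\in C(\G)$ is a \emph{viscosity solution} of \eqref{HJ} if it has
the following three properties.
\begin{itemize}
\item[i)] If $\phi$ is a test function at $x\in e_j$ and $u-\phi$ has a local
maximum (resp.\ minimum) at $x$, then $H^j(x,u(x),\pd_j\phi(x))\le0$
(resp.\ $\ge0$).
\item[ii)] Let $i\in I_T$. For all distinct $j,k\in\Inc_i$, if $\phi$ is a
$(j,k)$-test function at $v_i$ and $u-\phi$ has a local maximum at $v_i$ in
$\bar e_j\cup\bar e_k$, then $H^j(v_i,u(v_i),\pd_j\phi(v_i))\le0$.
\item[iii)] Let $i\in I_T$. For each $j\in\Inc_i$ there is
$k\in\Inc_i\setminus\{j\}$ such that, if $\phi$ is a $(j,k)$-test function at
$v_i$ and $u-\phi$ has a local minimum at $v_i$ in $\bar e_j\cup\bar e_k$,
then $H^j(v_i,u(v_i),\pd_j\phi(v_i))\ge0$.
\end{itemize}
\end{Definition}

\subsection{The viscous equation along a ray}

Given $\e>0$ and numbers $g_i$, the viscous problem asks for $u\in C^2(\G)$
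such that
\begin{equation}\label{HJe}
\left\{\begin{array}{ll}
-\e\pd_j^2u+H^j(x,u,\pd_ju)=0\quad& x\in e_j,\ j\in J,\\
S^i_\beta u=0& i\in I_T,\\
u(v_i)=g_i& i\in I_B.
\end{array}\right.
\end{equation}
Under (H1) the equation extends by continuity to each closed edge.

A \emph{ray} from $x=\pi_j(y)$ is a path $t\mapsto\pi_j(y+\sigma t)$,
$0\le t\le\ell$, where $\sigma=\pm1$ and $\ell>0$, that runs to an end of
$e_j$. Two rays leave each point inside an edge. A vertex $v_i$ has one ray
for each $j\in\Inc_i$, with $\sigma=a_{ij}$. If $u$ solves \eqref{HJe}, its
restriction $w(t)$ to a ray satisfies $w'(0)=\sigma\pd_ju(x)$ and
\begin{equation}\label{ray}
\e w''=G(t,w,w'),\qquad\text{where }G(t,r,q):=H^j(y+\sigma t,r,\sigma q).
\end{equation}
We study this equation by means of a familiar fact.

\begin{Lemma}\label{L:cross}
If $z\in C^1([0,\rho])$, $z(0)\le0$, and $z'<0$ at every zero of $z$, then
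$z\le0$ on $[0,\rho]$.
\end{Lemma}

\section{A priori estimates for the viscous problem}\label{S:est}

In this section we assume (H1)--(H3) and, as in \cite[Sect.~4]{cms}, that
\begin{itemize}
\item[(H5)] all the weights $\beta_{ij}$ are positive, and there are
$\psi\in C^2(\G)$ and $\delta>0$ such that $H^j(x,\psi,\pd_j\psi)\le-\delta$
on every edge, $S^i_\beta\psi\ge0$ for $i\in I_T$, and $\psi(v_i)=g_i$ for
$i\in I_B$.
\end{itemize}
The next result is \cite[Thm~4.1]{cms}, without the additional smoothness,
Lipschitz or strict monotonicity assumption on $H$ made there. Both proofs use
that a steep slope stays steep along an edge. We follow such a slope through
the vertices as well, which removes the need for an upper barrier.

\begin{Theorem}\label{T:est}
There is a constant $K$ such that, whenever $\e\|\pd^2\psi\|<\delta$, every
solution $u$ of \eqref{HJe} satisfies
\begin{equation}\label{bounds}
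\|\pd u\|\le K,\qquad \|u\|\le\max_{i\in I_B}|g_i|+K\sum_{j\in J}l_j.
\end{equation}
\end{Theorem}

\begin{proof}
\emph{Step 1: $u\ge\psi$.}
Suppose that $\psi-u$ has a positive maximum at $x$. Then $x\notin\pd\G$, and
the initial slopes of $\psi-u$ on the rays from $x$ are nonpositive. In fact
they vanish: this is clear inside an edge, and at a transition vertex it
follows from $S^i_\beta(\psi-u)\ge0$. Choose $j$ with $x\in\bar e_j$. Then
$\pd_j\psi(x)=\pd_ju(x)$, and Taylor's formula gives
$\pd_j^2\psi(x)\le\pd_j^2u(x)$. By (H2) we obtain at $x$ the contradiction
\[
-\delta<\e\pd_j^2\psi\le\e\pd_j^2u=H^j(x,u,\pd_j\psi)
\le H^j(x,\psi,\pd_j\psi)\le-\delta .
\]

\emph{Step 2: the bounds.}
By (H2) and (H3) there is $M>\|\pd\psi\|$ such that
\begin{equation}\label{M}
H^j(x,r,p)>0\qquad\text{for all $j$, $x$, $r\ge\min\psi$ and $|p|\ge M$.}
\end{equation}
Fix $\kappa\ge1$ with $\sum_{k\in\Inc_i}\beta_{ik}\le\kappa\beta_{ij}$ for all
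$i\in I_T$ and $j\in\Inc_i$.

Let $w$ be the restriction of $u$ to a ray in $\bar e_j$, and suppose that
$s:=w'(0)\ge M$. By Step~1, \eqref{ray} and \eqref{M}, we have $w''>0$
wherever $w'=s$. Lemma~\ref{L:cross} with $z=s-w'$ gives $w'\ge s$ on the
whole ray. Hence $D_ju(v_i)\le-s$ at the vertex $v_i$ where the ray ends. This
is not a boundary vertex, since there $u-\psi$ has a minimum and so
$D_ju\ge D_j\psi>-M$. Thus $i\in I_T$ and
$\sum_{k\ne j}\beta_{ik}D_ku(v_i)\ge\beta_{ij}s$. It follows that some ray
from $v_i$ has initial slope at least $s/\kappa$.

Put $N=\#I_T$ and $K=\kappa^NM$. If $|\pd_ju|\ge K$ at a point inside an edge,
we can apply this argument $N+1$ times in succession. We get $N+1$ transition
vertices at which the values of $u$ strictly increase, which is impossible.
So $\|\pd u\|\le K$. The second bound follows by integrating along a path to
$\pd\G$.
\end{proof}

Solvability now follows by the standard truncation and fixed point argument.

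\begin{Proposition}\label{P:ex}
If $\e\|\pd^2\psi\|<\delta$, then \eqref{HJe} has a solution. The solution is
unique if each $H^j$ is Lipschitz in $p$, uniformly on bounded sets.
\end{Proposition}

\begin{proof}
Consider first the linear problem $\e\pd_j^2u=F^j$, with continuous $F^j$ and
the vertex conditions of \eqref{HJe}. Integrating on each edge reduces it to
$N$ linear equations for the $N$ values of $u$ at the transition vertices. A
solution of the homogeneous problem is affine on each edge. If it has a
maximum or a minimum at a transition vertex, the Kirchhoff condition makes it
constant on the incident edges. By connectedness both extrema are attained on
$\pd\G$, so it is zero. Thus the linear problem has a unique solution, which
depends continuously on $F$ in the norm of $C^2(\G)$.

Let $R$ exceed $\|\psi\|$ and the second bound in \eqref{bounds}. Define
$\tilde H$ from $H$ by projecting $r$ onto $[-R,R]$ and $p$ onto $[-K,K]$.
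Send $v\in C^1(\G)$ to the solution of the linear problem with
$F^j=\tilde H^j(x,v,\pd_jv)$. This map is continuous on $C^1(\G)$ and its
range is bounded in $C^2(\G)$, so it has a fixed point $u$ by Schauder's
theorem. The proof of Theorem~\ref{T:est} used only (H1), (H2), (H5) and
\eqref{M}, and $\tilde H$ retains these. Hence $u$ satisfies \eqref{bounds}
and solves \eqref{HJe}.

Finally, suppose that the difference $w$ of two solutions has a positive
maximum at $x$. As in Step~1 above, $w'(0)=0$ on every ray from $x$. For small
$t$, (H2) and the Lipschitz condition give $\e w''\ge-C|w'|$, so $w'\ge0$ by
Gronwall's lemma. Hence $w$ is constant near $x$. The set of maximum points is
then open and closed, contrary to $w=0$ on $\pd\G$.
\end{proof}

\section{The vanishing viscosity limit}\label{S:lim}

The main theorem is \cite[Thm~5.1]{cms}. Of its assumptions, (H2) and (H3)
turn out to be unnecessary.

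\begin{Theorem}\label{T:main}
Assume {\rm(H1)} and {\rm(H4)}. Let $\e_n\to0^+$, and let $u_n\in C^2(\G)$
solve \eqref{HJe} with $\e=\e_n$. If $\|\pd u_n\|\le L$ for all $n$ and
$u_n\to u$ uniformly on $\G$, then $u$ is a viscosity solution of \eqref{HJ}.
\end{Theorem}

We use one lemma on an interval, proved in Appendix~\ref{S:app}.

\begin{Lemma}\label{L:slope}
Let $G$ be continuous on $[0,\ell]\times\R^2$ and let $\e_n\to0^+$. Suppose
that $w_n\in C^2([0,\ell])$ satisfy $\e_nw_n''=G(t,w_n,w_n')$ and converge
uniformly to $w$. Let $\varphi:[0,\ell]\to\R$ be differentiable at $0$, with
$p=\varphi'(0)$.
\begin{itemize}
\item[(a)] If $w-\varphi$ has a local minimum at $0$, $b\ge p$, and
$w_n'(0)\le b$ for infinitely many $n$, then $G(0,w(0),q)\ge0$ for some
$q\in[p,b]$.
\item[(b)] If $w-\varphi$ has a local maximum at $0$, $b\le p$, and
$w_n'(0)\ge b$ for infinitely many $n$, then $G(0,w(0),q)\le0$ for some
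$q\in[b,p]$.
\end{itemize}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
We check the three parts of Definition~\ref{D:sol}. Each time we apply
Lemma~\ref{L:slope} to the restrictions of $u_n$, $u$ and $\phi$ to one ray,
with $G$ as in \eqref{ray}.

\smallskip
\emph{Step 1: inside an edge.}
Let $u-\phi$ have a local minimum at $x\in e_j$. For one of the signs
$\sigma=\pm1$ we have $\sigma\pd_ju_n(x)\le\sigma\pd_j\phi(x)$ for infinitely
many $n$. On the ray from $x$ with this sign, part (a) with
$b=p=\sigma\pd_j\phi(x)$ gives $H^j(x,u(x),\pd_j\phi(x))\ge0$. A local maximum
is treated in the same way with part (b).

\smallskip
Now fix $i\in I_T$ and put $h(q):=H^j(v_i,u(v_i),q)$. By (H1) and (H4), $h$ is
a nondecreasing function of $|q|$, independent of $j\in\Inc_i$, and
$G(0,u(v_i),\cdot)=h$ on every ray from $v_i$. The two outgoing slopes of a
$(j,k)$-test function $\phi$ are opposite. Hence
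$H^j(v_i,u(v_i),\pd_j\phi(v_i))=h(p)$, where $p$ is either one of them.

\smallskip
\emph{Step 2: the subsolution inequality at $v_i$.}
Let $\phi$ be as in Definition~\ref{D:sol}\,ii). On one of the two rays its
outgoing slope is $p\le0$. There, part (b) with $b=p-L$ gives $q\le p$ with
$h(q)\le0$. Since $|p|\le|q|$, we get $h(p)\le0$.

\smallskip
\emph{Step 3: the supersolution inequality at $v_i$.}
Since $S^i_\beta u_n=0$, each $u_n$ has a nonpositive outgoing slope at $v_i$.
So there is $m\in\Inc_i$ with $D_mu_n(v_i)\le0$ for infinitely many $n$. Given
$j\in\Inc_i$, choose $k\ne j$ in $\Inc_i$ so that $m\in\{j,k\}$. Let $\phi$ be
as in Definition~\ref{D:sol}\,iii), and let $p=D_m\phi(v_i)$. On the ray along
$e_m$, part (a) with $b=|p|$ gives $q\in[p,|p|]$ with $h(q)\ge0$. Since
$|q|\le|p|$, we get $h(p)\ge0$.
\end{proof}

\begin{Remark}
The Kirchhoff condition entered only through the inequality
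$\min_{j\in\Inc_i}D_ju_n(v_i)\le0$. The theorem therefore holds for any vertex
condition that implies it.
\end{Remark}

\begin{Corollary}\label{C}
Assume {\rm(H1)--(H5)}, and for small $\e$ let $u_\e$ be any solution of
\eqref{HJe}. Along a subsequence of any sequence $\e_n\to0^+$, the functions
$u_\e$ converge uniformly to a viscosity solution $u$ of \eqref{HJ} with
$u(v_i)=g_i$ for $i\in I_B$. If there is only one such solution, the whole
family converges to it.
\end{Corollary}

\begin{proof}
Combine Theorem~\ref{T:est}, the Arzel\`a-Ascoli theorem and
Theorem~\ref{T:main}.
\end{proof}

\subsection{Example: the eikonal equation}

Let $H=p^2-f(x)^2$ with $f\in C(\G)$ positive, let $g_i=0$, and take positive
weights. Then (H1)--(H5) hold with $\psi=0$. By Proposition~\ref{P:ex},
problem \eqref{HJe} has a unique solution $u_\e$ for every $\e>0$.

For this Hamiltonian, the comparison theorem \cite[Thm~5.1]{sc} reads as
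follows. Let $F\in C(\G)$ be negative. If a subsolution of $H=F$ lies below a
supersolution of $H=0$ on $\pd\G$, then it does so on $\G$. Given two
solutions $u$ and $\tilde u$ of \eqref{HJ} that vanish on $\pd\G$, apply this
to $\theta u$ and $\tilde u$, with $0<\theta<1$ and $F=(\theta^2-1)f^2$.
Letting $\theta\to1$ gives $u\le\tilde u$, and $u=\tilde u$ by symmetry. By
Corollary~\ref{C}, $u_\e$ converges uniformly to the unique viscosity solution
of $|\pd u|=f$ that vanishes on $\pd\G$.

\appendix
\section{Appendix}\label{S:app}

\begin{proof}[Proof of Lemma \ref{L:cross}]
If $z(t_1)>0$, let $t_0$ be the last zero of $z$ before $t_1$. Then $z>0$ on
$(t_0,t_1]$, so $z'(t_0)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:slope}]
(a) Passing to a subsequence, we may assume that $w_n'(0)\le b$ for all $n$.
Suppose that $G(0,w(0),\cdot)<0$ on $[p,b]$. By continuity and uniform
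convergence, there are $a<p$ and $\rho,\eta>0$ such that, for large $n$,
\[
G(t,w_n(t),q)<-\eta\qquad\text{for }t\in[0,\rho],\ q\in[a,b].
\]
For such $n$ put
\[
\lambda_n:=\frac{\eta}{(b-a)\e_n},\qquad
z(t):=w_n'(t)-a-(b-a)e^{-\lambda_nt}.
\]
Then $z(0)\le0$. At a zero of $z$ in $[0,\rho]$ we have $w_n'\in[a,b]$, hence
$z'<-\eta/\e_n+(b-a)\lambda_n=0$. By Lemma~\ref{L:cross}, $z\le0$ on
$[0,\rho]$, and integration gives
\[
w_n(t)-w_n(0)\le at+\frac{b-a}{\lambda_n}\qquad\text{for }t\in[0,\rho].
\]
Letting $n\to\infty$, we find $w(t)-w(0)\le at$. But the local minimum gives
$w(t)-w(0)\ge pt+o(t)$ as $t\to0^+$, which contradicts $a<p$.

(b) Apply (a) to $-w_n$, $-\varphi$, $-b$ and the function $-G(t,-r,-q)$.
\end{proof}

\end{document}
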